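# Case's conformally invariant one-forms in arbitrary signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Case constructed a conformally invariant one-form $\xi$ on every pseudo-Riemannian manifold of even dimension $n\ge4$. He proved that on closed Riemannian manifolds it is the divergence of a trace-free symmetric tensor. We prove this in every signature for all real-analytic metrics, for all smooth metrics in dimension four, and for smooth metrics satisfying an almost-everywhere nondegeneracy condition. Equivalently, we prove the Kazdan–Warner identities for the Pfaffian and the critical $Q$-curvature in these settings. We also prove Case's conjecture that the tensor cannot be chosen naturally, in all even dimensions $n\geq 4$ and even allowing non-polynomial local formulas. Finally, we extend his Pontryagin obstruction to Einstein metrics to every signature.

## 1. Introduction

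Throughout, $(M,g)$ is a smooth connected pseudo-Riemannian manifold of dimension $n=2k\ge4$, with volume density $dv$. Let $W$ and $C$ be the Weyl and Cotton tensors, with $\nabla^pW_{ijpq}=(n-3)C_{ijq}$. For a curvature tensor $R$, put
$$
\operatorname{Pf}(R)=\frac1{k!}\delta^{j_1\cdots j_n}_{i_1\cdots i_n}R_{j_1j_2}{}^{i_1i_2}\cdots R_{j_{n-1}j_n}{}^{i_{n-1}i_n},
$$
and write $\operatorname{Pf}=\operatorname{Pf}(\mathrm{Rm})$. Case's one-form is
$$
\xi_i=\frac1{k!}\delta^{jj_2\cdots j_n}_{ii_2\cdots i_n}C_{jj_2}{}^{i_2}W_{j_3j_4}{}^{i_3i_4}\cdots W_{j_{n-1}j_n}{}^{i_{n-1}i_n}+\frac1{n^2}\nabla_i\operatorname{Pf}(W).
$$
Let $K$ be the conformal Killing operator. Its formal adjoint on trace-free symmetric tensors is $K^*T=-2\nabla^jT_{ij}$.

### Previous results

We use the following facts from [C, Theorems 1.1 and 1.4]. They hold in every signature.

* The form $\xi$ is conformally invariant: $\xi_{e^{2u}g}=e^{-nu}\xi_g$.
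* There is a natural symmetric tensor $S$ with
$$
\nabla^jS_{ij}=n\,\xi_i,\qquad \operatorname{tr}S=\operatorname{Pf}. \tag{1}
$$
In Case's notation, $S=\operatorname{tf}\Omega^{(k)}+\frac1n\operatorname{Pf}\cdot g$.

Case's global theorem [C, Theorem 1.2] states that $\xi\in\operatorname{im}K^*$ on closed *Riemannian* manifolds. The corresponding Kazdan–Warner identities on closed Riemannian manifolds are due to Delanoë–Robert [DR] for $Q$-curvature and Guo–Han–Li [GHL] for the Pfaffian. Gover–Ørsted [GØ] give a general treatment, extending Bourguignon–Ezin [BEz].

Case's proof uses the Ferrand–Obata theorem: either a conformal Killing field is Killing for some conformal metric, or the manifold is conformally flat. This alternative fails in every signature $(p,q)$ with $p,q\ge2$, even for analytic metrics [Fr]. Its Lorentzian version is part of the Lorentzian Lichnerowicz conjecture; see [LMZ] for recent related work. Case left open whether his theorem holds in indefinite signature [C, Remark 4.1].

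He also showed that, for $n=4$, $\xi$ is not the divergence of a natural trace-free symmetric tensor [C, Proposition 6.1]. He conjectured the same for all even $n\ge4$. To my knowledge, these are the best previous results on both questions.

### New results

Let $Q$ denote Branson's critical $Q$-curvature.

**Theorem A.** *Let $(M^n,g)$ be closed and of any signature. Assume one of the following:*

*(a) $(M,g)$ is real-analytic;*

*(b) $n=4$;*

*(c) at almost every point, some scalar conformal invariant of negative weight, such as $|W|^2$, is nonzero.*

*Then $\xi\in\operatorname{im}K^*$. Moreover, every conformal Killing field $X$ satisfies*
$$
\int_M X(\operatorname{Pf})\,dv=\int_M X(Q)\,dv=0.
$$

Call $g\mapsto T(g)$ a *local natural tensor* if it commutes with orientation-preserving local isometries and its components are smooth functions of a finite jet of $g$. This includes all natural tensors in the sense of [C], with or without volume forms. No polynomiality or homogeneity is assumed.

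**Theorem B.** *In no even dimension $n\ge4$ and no signature is there a trace-free symmetric local natural tensor $T$ satisfying $\nabla^jT_{ij}=\xi_i$ for all metrics. In particular, Case's conjecture holds.*

On oriented manifolds, Case also associates a conformally invariant one-form $\rho^\Phi$ of weight $-n$ to each invariant polynomial $\Phi$ of degree $k$. He proved that $\rho^\Phi\in\operatorname{im}K^*$ on closed conformally Einstein Riemannian manifolds, but not on all closed Riemannian manifolds [C, Theorem 1.3]. He left open whether this obstruction can distinguish locally conformally Einstein manifolds from globally conformally Einstein ones.

**Theorem C.** *Let $(M^n,g)$ be closed and oriented. Then $\rho^\Phi\in\operatorname{im}K^*$ in each of the following cases:*

*(a) $g$ has any signature and is conformal to a metric with $C=0$, for example an Einstein metric;*

*(b) $g$ is real-analytic, of any signature, and locally conformal to metrics with $C=0$;*

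*(c) $g$ is Riemannian and locally conformally Einstein.*

Part (a) extends the Einstein obstruction to every signature. Part (c) answers Case's question negatively in the Riemannian setting of his theorem.

**What remains open.** I do not prove Theorem A for all smooth indefinite metrics in dimensions $n\ge6$. Proposition 5 applies to those metrics and restricts any counterexample. It would need a conformal Killing field $X$ for which $\xi(X)\not\equiv0$, although $\xi(X)$ and all scalar conformal invariants of negative weight vanish on a common set of positive measure.

**Method.** The density $\xi(X)\,dv$ is invariant under the flow of $X$. Where it is nonzero, it forces the logarithmic conformal factor of the flow to grow sublinearly in measure. The linear transformation law of $Q$ expresses $\int\xi(X)\,dv$ through exactly this growth rate. This argument replaces the Ferrand–Obata theorem.

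## 2. Preliminaries

In Sections 2–5, $M$ is closed and $X$ is a conformal Killing field with flow $\phi_t$. Write
$$
\mathcal L_Xg=2\sigma g,\qquad \phi_t^*g=e^{2u_t}g,\qquad u_t=\int_0^t\sigma\circ\phi_s\,ds.
$$
Thus $\operatorname{div}X=n\sigma$ and $|u_t|\le|t|\,\|\sigma\|_\infty$. By (1),
$$
\operatorname{div}(SX)=n\,\xi(X)+\sigma\operatorname{Pf}. \tag{2}
$$

**Lemma 1.** *In any signature, a smooth one-form $\alpha$ lies in $\operatorname{im}K^*$ if and only if $\int_M\alpha(X)\,dv=0$ for every conformal Killing field $X$.*

*Proof.* Let $\zeta\ne0$ be a covector, possibly null. If $v$ is in the kernel of the symbol of $K$ at $\zeta$, then
$$
\zeta\otimes v^\flat+v^\flat\otimes\zeta=\lambda g
$$
for some $\lambda$. The left side has rank at most $2<n$. Hence $\lambda=0$, and then $v=0$.

Thus $K$ has injective symbol. For such an operator on a closed manifold, the range of the transpose on smooth sections is the annihilator of the kernel. This is the Berger–Ebin splitting [BEb], applied with auxiliary positive definite bundle metrics. ∎

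## 3. From the Pfaffian to $Q$-curvature

We recall the results needed in this section. A *natural scalar of order $n$* means a linear combination of complete metric contractions of curvature and its covariant derivatives, of weight $-n$.

**(F1)** [GJMS, Br, GZ] In dimension $n$, the critical GJMS operator $P$ is formally self-adjoint, $P1=0$, and
$$
e^{nu}Q_{e^{2u}g}=Q_g+P_gu. \tag{3}
$$
On the unit sphere, $Q=(n-1)!$.

In dimension $d>n$, the GJMS operator $P_d$ of order $n$ is conformally covariant and formally self-adjoint, and $P_d1=\frac{d-n}2Q_d$. The natural scalar $Q_d$ has coefficients rational in $d$. They are regular at $d=n$, and $Q_n=Q$.

**(F2)** [A] Suppose the integral of a natural scalar of order $n$ is conformally invariant on closed Riemannian $n$-manifolds. Then the scalar equals $c\operatorname{Pf}+I+\operatorname{div}N$, where $c$ is a constant, $I$ is a scalar conformal invariant of weight $-n$, and $N$ is a natural vector field.

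**(F3)** [BEG], [FG, Theorem 9.4] In dimension $n$, every orientation-independent scalar conformal invariant of weight $-n$ is a linear combination of complete contractions of covariant derivatives of the ambient curvature.

**(F4)** (Gilkey; see [GPS, Theorem 1.1].) For $d\ge n$, evaluating the same contractions in dimensions $d$ and $n$ gives an isomorphism between the spaces of natural scalars of order $n$ in those dimensions.

Identities between natural scalars or natural operators are rational identities in the jets of the metric. Once known for Riemannian metrics, they therefore hold in every signature.

Use (F4) to identify the spaces of natural scalars of order $n$, for all $d\ge n$, with one finite-dimensional space $\mathcal I$. Define $\Gamma_d:\mathcal I\to\mathcal I$ by
$$
\frac{d}{ds}\Big|_{s=0}\int B_{e^{2su}g}\,dv_{e^{2su}g}=\int u\,(\Gamma_dB)_g\,dv_g
$$
on closed $d$-manifolds. The map $\Gamma_d$ annihilates divergences. It is polynomial in $d$: when we vary a contraction and integrate by parts, $d$ enters only through traces of the metric and the variation of $dv$.

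The next lemma is an instance of Boulanger's classification of Weyl anomalies [Bou]. We prove it from (F1)–(F4), using Branson's method of continuation in the dimension.

**Lemma 2.** *In dimension $n$, there are a scalar conformal invariant $I$ of weight $-n$ and an element $B\in\mathcal I$ such that*
$$
Q=c\operatorname{Pf}+I+\Gamma_nB,\qquad c=\frac{(k-1)!}{2^{k+1}}.
$$

*Proof.* By (F1) and (F2),
$$
Q=c\operatorname{Pf}+I+\operatorname{div}N.
$$
On the unit sphere, $I=0$ and $\operatorname{Pf}=2^kn!/k!$. Integration gives the stated value of $c$.

Write $I$ as a combination of ambient contractions, using (F3). In dimension $d>n$, the same combination defines a conformal invariant $I_d$ of weight $-n$.

We check that $I_d$ is rational in $d$ and regular at $d=n$, with $I_n=I$. The ambient metric has the form
$$
2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho.
$$
Thus $I_d$ is a combination, with coefficients polynomial in $d$, of contractions of curvature, the tensors $g^{(j)}=\partial_\rho^jg_\rho|_{\rho=0}$, and their covariant derivatives. Since $g^{(j)}$ has order $2j$, only $j\le k$ can occur, and $g^{(k)}$ can occur only through its trace. In the recursion of [FG, Chapter 3], solving for $\operatorname{tr}g^{(j)}$ requires division by $d-j$. Solving for the rest of $g^{(j)}$ requires division by $d-2j$. None of the divisions we need is singular at $d=n$.

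For integers $d>n$, we have
$$
\Gamma_dL=(d-n)L\qquad\text{for }L=I_d,\ Q_d,\ \operatorname{Pf}. \tag{4}
$$
For $I_d$, this follows from conformal invariance. For $Q_d$, differentiate
$$
\int Q_d(e^{2u}g)\,dv_{e^{2u}g}=\frac2{d-n}\int e^{(d-n)u/2}P_d\big(e^{(d-n)u/2}\big)\,dv
$$
and use self-adjointness. The conformal variation of $\operatorname{Pf}$ is $-nu\operatorname{Pf}$ plus the contraction of $\nabla^2u$ with a multiple of a Lovelock tensor. That tensor is divergence-free by the second Bianchi identity, which gives the last case of (4).

Set $L_d=Q_d-c\operatorname{Pf}-I_d$. This is a rational $\mathcal I$-valued function of $d$, with $L_n=\operatorname{div}N$. Hence
$$
L_d=\operatorname{div}N+(d-n)B_d,
$$
where $B_d$ is rational and regular at $n$. Applying $\Gamma_d$ and using (4) gives $L_d=\Gamma_dB_d$ for all large integers $d$. Both sides are rational, so they also agree at $d=n$. Take $B=B_n$. ∎

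For example, when $n=4$ the lemma reads
$$
Q=\tfrac18\operatorname{Pf}-\tfrac14|W|^2+\Gamma_4\big(\tfrac12J^2\big),
$$
where $J$ is the trace of the Schouten tensor.

## 4. A flow formula and the proof of Theorem A(a), (c)

Let $\mathcal D_X$ be the set of continuous functions $f$ for which $f\,dv$ is invariant under the flow. Explicitly, this means
$$
(f\circ\phi_t)\,e^{nu_t}=f\qquad\text{for all }t. \tag{5}
$$
By naturality and conformal invariance, $\mathcal D_X$ contains $\xi(X)$. It also contains every scalar conformal invariant of weight $-n$, and $|I|^{n/w}$ for every scalar conformal invariant $I$ of weight $-w<0$. Let
$$
Z_X=\bigcap_{f\in\mathcal D_X}\{f=0\}.
$$

**Lemma 3.** *As $t\to\pm\infty$, we have $u_t/t\to0$ in $L^1(M\setminus Z_X,dv)$. Moreover, $\int_M\sigma f\,dv=0$ for every $f\in\mathcal D_X$.*

*Proof.* Fix $f\in\mathcal D_X$. The open set $U=\{f\ne0\}$ is invariant and carries the finite invariant measure $m=|f|\,dv$. Put $F=\log|f|$ on $U$. By (5),
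$$
nu_t=F-F\circ\phi_t.
$$
Therefore, for each $\varepsilon>0$,
$$
m\{|nu_t|>2\varepsilon|t|\}\le2\,m\{|F|>\varepsilon|t|\}\longrightarrow0.
$$
The finite measure $dv|_U$ is absolutely continuous with respect to $m$. Thus $u_t/t\to0$ in $dv$-measure on $U$. Since $u_t/t$ is uniformly bounded, it tends to zero in $L^1(U,dv)$.

The set $M\setminus Z_X$ is a countable union of such sets $U$ and has finite volume. The uniform bound now gives the first claim.

For the second claim, invariance of $f\,dv$ gives
$$
\int_M\sigma f\,dv=\int_M\frac{u_t}t\,f\,dv
$$
for all $t\ne0$. The right side tends to zero. ∎

**Corollary 4.** *For every conformal Killing field $X$,*
$$
\int_M\xi(X)\,dv=-\frac1n\int_M\sigma\operatorname{Pf}\,dv=-\frac{2^k}{k!}\int_M\sigma Q\,dv. \tag{6}
$$

*Proof.* The first equality follows by integrating (2). For the second, multiply the identity in Lemma 2 by $\sigma$ and integrate. Lemma 3 gives $\int\sigma I\,dv=0$. Diffeomorphism invariance gives
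$$
\int_M\sigma\,\Gamma_nB\,dv=\frac d{dt}\Big|_{t=0}\int_MB_{\phi_t^*g}\,dv_{\phi_t^*g}=0.
$$
Finally, $1/(nc)=2^k/k!$. ∎

For any smooth function $h$, we have $\int X(h)\,dv=-n\int\sigma h\,dv$. By Lemma 1, all conclusions of Theorem A therefore follow once the common value in (6) vanishes for every $X$.

**Proposition 5.** *For every smooth closed $(M^n,g)$ of any signature, and every $t\ne0$,*
$$
\int_M\sigma Q\,dv=\int_MQ\,\frac{u_t-u_{-t}}{2t}\,dv. \tag{7}
$$
*Consequently,*
$$
\left|\int_M\xi(X)\,dv\right|\le\frac{2^k}{k!}\,\|\sigma\|_\infty\int_{Z_X}|Q|\,dv. \tag{8}
$$

*Proof.* Naturality and (3) give
$$
\phi_t^*(Q\,dv)=(Q+Pu_t)\,dv.
$$
Differentiating at $t=0$ gives $\mathcal L_X(Q\,dv)=(P\sigma)\,dv$.

Put $a(t)=\int_M(\sigma\circ\phi_t)\,Q\,dv$. Using self-adjointness of $P$ and $Xu_t=\sigma\circ\phi_t-\sigma$, we obtain
$$
\begin{aligned}
a(-t)-a(0)&=\int_M\sigma\,\big(\phi_t^*(Q\,dv)-Q\,dv\big)\\
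&=\int_M\sigma\,Pu_t\,dv=\int_Mu_t\,P\sigma\,dv\\
&=\int_Mu_t\,\mathcal L_X(Q\,dv)\\
&=-\int_M(Xu_t)\,Q\,dv=a(0)-a(t).
\end{aligned}
$$
Thus $a(t)+a(-t)=2a(0)$. Integrating from $0$ to $t$ proves (7).

Let $t\to\infty$ in (7). By Lemma 3, the contribution from $M\setminus Z_X$ tends to zero. On $Z_X$, the integrand is bounded in absolute value by $\|\sigma\|_\infty|Q|$. Together with (6), this proves (8). ∎

**Proof of Theorem A(c).** The hypothesis implies that $Z_X$ has measure zero for every $X$. Apply (8). ∎

**Proof of Theorem A(a).** The system $KX=0$ has injective symbol and analytic coefficients. By analytic elliptic regularity, $X$ is analytic. Hence $\xi(X)$ is analytic.

If $\xi(X)\equiv0$, its integral vanishes. Otherwise its zero set has measure zero, because $M$ is connected. That zero set contains $Z_X$, so (8) again gives $\int_M\xi(X)\,dv=0$. ∎

## 5. Smooth metrics in dimension four

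We prove the following substitute for the Ferrand–Obata alternative.

**Theorem 6.** *Let $X$ be a conformal Killing field on a smooth, closed, connected, oriented four-manifold of any signature. Then either $\xi(X)\equiv0$, or $X$ is Killing for a metric in the conformal class.*

This implies Theorem A(b). Indeed, after passing to the orientation cover if necessary, $\int\xi(X)\,dv$ vanishes in both cases. In the second case, use conformal invariance and (6) with $\sigma=0$.

In this section, "invariant" means invariant under $\phi_t$. The next lemma combines recurrence with the orbit structure of algebraic groups, a standard idea of Zimmer and Gromov.

**Lemma 7.** *Let $U\subset M$ be an invariant open set with an invariant metric $\hat g$, conformal to $g|_U$ and of finite volume. Let $\tau$ be a finite family of smooth invariant tensor fields on $U$. Suppose that, at some $x\in U$, no nonzero element of $\mathfrak{so}(T_xM)$ annihilates $\tau_x$. Then $X$ is Killing for a metric on $M$ conformal to $g$.*

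*Proof.* The condition on $x$ is open. By Poincaré recurrence, we may assume that $\phi_{t_j}(x)\to x$ for some $t_j\to\infty$.

In a $\hat g$-orthonormal frame near $x$, the differentials $d_x\phi_{t_j}$ are elements $a_j\in O(p,q)$. They satisfy
$$
a_j\cdot\tau_x=\tau_{\phi_{t_j}(x)}\longrightarrow\tau_x.
$$
The stabilizer $G_\tau$ of $\tau_x$ is algebraic and has zero Lie algebra, so it is finite. Orbits of real algebraic actions are locally closed, and hence $O(p,q)/G_\tau$ maps homeomorphically onto the orbit [Z, §§2.1 and 3.1]. It follows that a subsequence of $(a_j)$ converges.

The maps $\phi_{t_j}$ are isometries of $\hat g$, so they commute with its exponential map. Their 2-jets at $x$ therefore converge along this subsequence to an invertible 2-jet.

In dimension at least three, the conformal group is a Lie group whose orbit maps into the bundle of conformal 2-frames are closed embeddings [K, §§I.3 and IV.6]. Thus a subsequence of $(\phi_{t_j})$ converges in the conformal group of $M$.

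A one-parameter subgroup of a Lie group is either proper or has compact closure. So $\{\phi_t\}$ has compact closure. Averaging $g$ over that closure gives the required metric. ∎

In definite signature, $O(n)$ is compact and no tensors $\tau$ are needed. Taking $U=\{\xi(X)\ne0\}$ and $\hat g=|\xi(X)|^{2/n}g$ then recovers Case's Riemannian theorem without Ferrand–Obata.

**Proof of Theorem 6.** Suppose both alternatives fail. On the nonempty invariant open set $U=\{\xi(X)\ne0\}$, the metric $\hat g=|\xi(X)|^{1/2}g$ is invariant and has finite volume. From now on, all geometric quantities refer to $\hat g$. Thus $X$ is Killing on $U$, and $\xi(X)$ is nowhere zero there.

In dimension four [C, §6],
$$
\xi_i=2W_i{}^{stu}\nabla^pW_{tups}+\tfrac18\nabla_i|W|^2. \tag{9}
$$

Set $Y=SX$. This vector field is invariant, so $[X,Y]=0$. By (2), $\operatorname{div}Y=4\xi(X)$. Define the two-form $A=\iota_Y\iota_X\mathrm{vol}$. Cartan's formula gives
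$$
dA=(\operatorname{div}Y)\,\iota_X\mathrm{vol},\qquad\text{which is nowhere zero on }U. \tag{10}
$$
In particular, $\{A\ne0\}$ is a nonempty invariant open set. On it, $V=\operatorname{span}(X,Y)$ is a plane field. Let $U_1$ be the nonempty invariant open subset where the rank of $\hat g|_V$ is maximal.

Regard $A$ also as a skew endomorphism. Its kernel is $V$, and it spans the space of skew endomorphisms annihilating $X$ and $Y$. Applying Lemma 7 to families $(X,Y,T)$ yields:

> $(*)$ Every smooth invariant tensor field $T$ on $U_1$ is annihilated pointwise by $A$.

We consider the three possible ranks of $\hat g|_V$.

**Rank 0.** By $(*)$, we have $\xi^\sharp\in\ker A=V$. Since $V$ is totally null and contains $X$, this gives $\xi(X)=0$, a contradiction.

**Rank 1.** At a point of $U_1$, write $A=\ell^\flat\wedge e^\flat$. Here $\ell,e$ span $V^\perp$, the vector $\ell$ is null, and $e$ is non-null and orthogonal to $\ell$.

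Choose a nondegenerate three-dimensional subspace $E$ containing $\ell$ and $e$. Then $A$ is a nonzero nilpotent element of $\mathfrak{so}(E)_{\mathbb C}\cong\mathfrak{sl}_2(\mathbb C)$. Take it as the raising operator.

The complexified tangent space is $E_{\mathbb C}\oplus\mathbb C$, with weights $2,0,-2,0$. Both Hodge eigenspaces $\Lambda^\pm$ are isomorphic to $E_{\mathbb C}$. The space of Weyl tensors, $S^2_0\Lambda^+\oplus S^2_0\Lambda^-$, is therefore a sum of two irreducible modules of highest weight $4$.

By $(*)$, both $W$ and $\nabla W$ are sums of highest weight vectors. So $W$ has weight $4$, and $\nabla W$ has only nonnegative weights. By (9), $\xi$ is a linear combination of contractions of $W\otimes\nabla W$, so it has only weights at least $4$. Covectors have weights at most $2$. Hence $\xi=0$, a contradiction.

**Rank 2.** Now $TU_1=V\oplus H$, where $H=V^\perp$. Let $\omega_V$ and $\omega_H$ be the unit area forms obtained by normalizing $X^\flat\wedge Y^\flat$ and $A$. They are invariant, and $A$ spans $\mathfrak{so}(H)$.

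*Step 1. We show that*
$$
\iota_Xd\omega_H=\iota_Xd\omega_V=0. \tag{11}
$$
The first expression vanishes because $\mathcal L_X\omega_H=0$ and $\iota_X\omega_H=0$.

By $(*)$, we have $d\omega_V=\beta\wedge\omega_H$ for a one-form $\beta$ vanishing on $H$. Put $\eta=\iota_X\omega_V$, whose kernel is $\mathbb RX\oplus H$. Then
$$
d\eta=-\iota_Xd\omega_V=b\,\omega_H,
$$
where $b=-\beta(X)$ is an invariant function.

Let $h$ be any smooth invariant function on $U_1$. Its differential annihilates $X$, and by $(*)$ it annihilates $H$. Thus $dh=h_1\eta$ for some function $h_1$, and
$$
0=\eta\wedge d(dh)=h_1b\,\eta\wedge\omega_H.
$$
Every such $h$ is therefore locally constant on $\{b\ne0\}$.

Applying this to $b$ and using $d^2\eta=0$ gives $d\omega_H=0$ on that set. Since $A$ is an invariant function times $\omega_H$, it follows that $dA=0$ there. By (10), the set $\{b\ne0\}$ is empty. This proves (11).

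*Step 2. We show that $\xi(X)=0$.*

Complexify, and write $W=W^++W^-$. Fix one sign. The subspace of $\Lambda^\pm$ annihilated by $A$ is a line. It is spanned by a combination $\omega$ of $\omega_V$ and $\omega_H$ with locally constant complex coefficients. Normalize it so that
$$
\omega_i{}^s\omega_{ps}=\hat g_{ip}. \tag{12}
$$
By (11), $\iota_Xd\omega=0$.

By $(*)$, the trace-free symmetric endomorphism $W^\pm$ of $\Lambda^\pm$ commutes with rotations about $\omega$. Hence
$$
W^\pm=wD,\qquad D_{istu}=\tfrac34\omega_{is}\omega_{tu}-\Pi_{istu},
$$
where $\Pi$ is the parallel projection onto $\Lambda^\pm$ and $w$ is a function with $Xw=0$.

The map $\psi_{is}\mapsto D_{istu}\psi^{tu}$ has eigenvalue $2$ on $\omega$ and eigenvalue $-1$ on its orthogonal complement in $\Lambda^\pm$. Each covariant derivative $\nabla_v\omega$ lies in that complement. Also, $D_i{}^{stu}D_{pstu}=\frac32\hat g_{ip}$. It follows that
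$$
\begin{aligned}
X^i(W^\pm)_i{}^{stu}\nabla^pW^\pm_{tups}
&=\tfrac32w\,Xw+\tfrac34w^2X^i\big(2\omega_i{}^s\nabla^p\omega_{ps}-\omega_{ps}\nabla^p\omega_i{}^s\big)\\
&=\tfrac94w^2X^i\omega_i{}^s\nabla^p\omega_{ps}\\
&=\tfrac98w^2X^i(d\omega)_{ips}\,\omega^{ps}=0.
\end{aligned}
$$
The second and third equalities use the derivative of (12), with
$$
(d\omega)_{ips}=\nabla_i\omega_{ps}+\nabla_p\omega_{si}+\nabla_s\omega_{ip}.
$$

In (9), the mixed terms in $W^+$ and $W^-$ vanish upon contraction over $t,u$. Moreover, $X|W|^2=0$. Hence $\xi(X)=0$ on $U_1$, which is the final contradiction. ∎

## 6. There is no local potential

**Proof of Theorem B.** Suppose $T$ exists in signature $(p,q)$. By (1), the symmetric local natural tensor $E=S-nT$ satisfies
$$
\nabla^jE_{ij}=0,\qquad\operatorname{tr}E=\operatorname{Pf}. \tag{13}
$$
We test these identities on products of surfaces.

Choose constant metrics $e_1,\dots,e_k$ on $\mathbb R^2$ whose signatures add up to $(p,q)$. Near the origin,
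$$
h_a=\big(1+\tfrac14\kappa_a\,e_a(x,x)\big)^{-2}e_a
$$
has constant curvature $\kappa_a$. The product $h_1+\dots+h_k$ is locally homogeneous, and its isotropy contains $\prod_aSO_0(e_a)$. On this product, naturality therefore gives
$$
E=\sum_{a=1}^ks_a(\kappa_1,\dots,\kappa_k)\,h_a
$$
for smooth functions $s_a$ on $\mathbb R^k$. The Pfaffian of the product is $4^k\kappa_1\cdots\kappa_k$. Thus
$$
2\sum_{a=1}^ks_a=4^k\kappa_1\cdots\kappa_k. \tag{14}
$$

We claim that
$$
\frac{\partial s_a}{\partial\kappa_a}=0\qquad\text{on }\{\kappa_a=0\}. \tag{15}
$$
It suffices to treat $a=1$. Fix $\kappa'=(\kappa_2,\dots,\kappa_k)$, and replace $h_1$ by an arbitrary surface metric $h$ of the same signature. The local isometries of the other factors force $E$ to be block diagonal. They also force its first block to be independent of the point in those factors. By (13), this block is a divergence-free local natural tensor of $h$. Regard it as an endomorphism $E_1(h)$.

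Let $\kappa(x)$ be the Gauss curvature of $h$. Choose normal coordinates centered at $x$, depending smoothly on $x$. After rescaling these coordinates, $\lambda^{-2}h$ has components $h_{ij}(\lambda y)$. Any finite jet of these components at $y=0$ agrees, up to $O(\lambda^3)$, with the normal-coordinate jet of the metric of constant curvature $\lambda^2\kappa(x)$. Therefore
$$
E_1(\lambda^{-2}h)_x=\Big(s_1(0,\kappa')+\lambda^2\kappa(x)\,\partial_1s_1(0,\kappa')\Big)\mathrm{Id}+O(\lambda^3).
$$
The left side extends smoothly in $(\lambda,x)$ to $\lambda=0$. We may thus differentiate the expansion in $x$.

The Levi-Civita connection of $\lambda^{-2}h$ is independent of $\lambda$. Taking the divergence and extracting the coefficient of $\lambda^2$ gives
$$
\partial_1s_1(0,\kappa')\,d\kappa=0.
$$
Choosing $h$ with nonconstant curvature proves (15).

Now apply $\partial_1\cdots\partial_k$ to (14) at the origin. By (15), the left side gives $0$. The right side gives $4^k$, a contradiction. ∎

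## 7. The Pontryagin one-forms

Here $\Phi$ is a homogeneous polynomial of degree $k$ on matrices, expressed in traces of powers. Let $p=p_\Phi(W)$ be the scalar defined in [C]. It is a conformal invariant of weight $-n$, and $p\,\mathrm{vol}$ is a constant multiple of the characteristic $n$-form $\Phi(W)$.

We need only two properties of $\rho^\Phi$ from [C]. It is conformally invariant of weight $-n$, and by its definition it equals $\frac1n dp$ whenever $C=0$.

**Lemma 8.** *For every conformal Killing field $X$, the form $\iota_X(p\,\mathrm{vol})$ is exact.*

*Proof.* We apply Bott's argument [Bo] to the standard tractor connection $\nabla$. Its curvature $F$ preserves the tractor filtration and acts on the three graded pieces by $0$, $W$ and $0$. Hence $\operatorname{tr}F^j=\operatorname{tr}W^j$ for $j\ge1$, and $\Phi(F)=\Phi(W)$.

The flow of $X$ acts on the tractor bundle and preserves its connection. The endomorphism $\mu=\mathcal L_X-\nabla_X$ therefore satisfies $\nabla\mu=\iota_XF$. Polarizing $\Phi$ and using the Bianchi identity gives
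$$
\iota_X\Phi(F)=k\,d\big(\Phi(\mu,F,\dots,F)\big).\qquad∎
$$

**Proof of Theorem C.** In each case, $M$ has an open cover $\{U_\alpha\}$ with metrics $e^{2w_\alpha}g$ whose Cotton tensors vanish. By conformal invariance,
$$
\rho^\Phi=\frac1ne^{nw_\alpha}d(e^{-nw_\alpha}p)=\frac1n\,dp-p\,dw_\alpha\qquad\text{on }U_\alpha. \tag{16}
$$
We claim that there is a global closed one-form $\theta$ such that
$$
\rho^\Phi=\frac1n\,dp-p\,\theta. \tag{17}
$$

In case (a), take a cover with one element.

In cases (b) and (c), $p$ is locally a positive function times a function that is analytic in suitable coordinates. For (c), this follows from the analyticity of Riemannian Einstein metrics in harmonic coordinates [DK]. The interior of $\{p=0\}$ is thus both open and closed. So either $p\equiv0$ or $\{p\ne0\}$ is dense.

If $p\equiv0$, take $\theta=0$. Otherwise, (16) shows that the forms $dw_\alpha$ agree on a dense subset of each overlap, and hence on the whole overlap. They define $\theta$, which proves (17).

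Let $X$ be a conformal Killing field. By Lemma 3,
$$
\frac1n\int_MX(p)\,dv=-\int_M\sigma p\,dv=0.
$$
By Lemma 8 and Stokes' theorem,
$$
\int_M\theta(X)\,p\,\mathrm{vol}=\int_M\theta\wedge\iota_X(p\,\mathrm{vol})=0.
$$
Hence $\int_M\rho^\Phi(X)\,dv=0$, and Lemma 1 completes the proof. ∎
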